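\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\title[Strong $p$-variation and martingale type $p$]{Strong $p$-variation of martingales\\ in spaces of martingale type $p$}
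\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $1<p<2$.
We show that, in every Banach space of martingale type $p$, the strong $p$-variation of a martingale is controlled by the $\ell^p$ sum of its increments.
This is the endpoint case of a theorem of Pisier and Xu.
The estimate holds with Fefferman--Stein weights, and we find the best constant up to an absolute factor.
As an application, we characterize martingale type $p$ by the Marcinkiewicz--Zygmund strong law for stationary martingale differences.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\abs{\cdot})$ be a nonzero Banach space and $p\in(1,2]$.
For an $X$-valued martingale $f$ with differences $d_n=f_n-f_{n-1}$, the \emph{strong $p$-variation} and the $\ell^p$ sum of increments are
\[
V_pf=\sup_{n_0<\dots<n_J}\Bigl(\sum_{j=1}^J\abs{f_{n_j}-f_{n_{j-1}}}^p\Bigr)^{1/p},
\qquad
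S_pf=\Bigl(\sum_{n\geq1}\abs{d_n}^p\Bigr)^{1/p}.
\]
All martingales in this paper start at $f_0=0$, and we write $f^*=\sup_n\abs{f_n}$.
The space $X$ has \emph{martingale type $p$} if
\[
\sup_n\norm{f_n}_{L^p}\leq T\norm{S_pf}_{L^p}
\]
for some $T<\infty$ and all martingales $f$; the least such $T$ is denoted by $T_p(X)$.
By Pisier's theorem \cite{Pis75}, these are the spaces with an equivalent uniformly $p$-smooth norm.
Among them are $L^p$, the mixed norm spaces $L^r(L^p)$ with $p\leq r<\infty$, and the Schatten class of exponent $p$.

We are interested in the inequality
\begin{equation}\label{eq:PX}
\norm{V_pf}_{L^p}\leq C\norm{S_pf}_{L^p},
\end{equation}
which reverses the trivial bound $S_pf\leq V_pf$.
Since $f^*\leq V_pf$, it can only hold if $X$ has martingale type $p$.
For $p=2$ it fails for the simple random walk.
We prove that there are no other obstructions.

\begin{theorem}\label{thm:main}
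Let $p\in(1,2)$, let $X$ have martingale type $p$, and put
\[
K_p(X)=T_p(X)+\Bigl(2\ln\frac{16}{2-p}\Bigr)^{1/2}.
\]
For every $X$-valued martingale $f$ on a filtered probability space $(\Omega,(\calF_n)_n)$ and every measurable $w\geq0$, we have
\begin{equation}\label{eq:main}
\E(V_pf\cdot w)\leq300K_p(X)\,\E(S_pf\cdot w^*),
\qquad w^*=\sup_n\E(w|\calF_n).
\end{equation}
Consequently, for every $r\in[1,\infty)$,
\begin{equation}\label{eq:Lr}
\norm{V_pf}_{L^r}\leq300rK_p(X)\norm{S_pf}_{L^r}.
\end{equation}
\end{theorem}

The closest earlier results are these.
\begin{enumerate}
\item For $X=\R$, the inequality \eqref{eq:PX} is due to Bretagnolle \cite{Bre72} when the increments are independent, and to L\'epingle \cite{Lep76} and Pisier and Xu \cite{PX88} for martingales.
By Fubini's theorem, it extends to subspaces of a commutative $L^p$ space.
\item The real interpolation argument of \cite{PX88} gives \eqref{eq:PX} if $X$ has martingale type $s$ for some $s>p$.
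\item With $f^*$ in place of $V_pf$, a weighted estimate of the form \eqref{eq:main} was obtained by Os\k{e}kowski \cite{Ose17} for $X=\R$ and by Zorin-Kranich \cite{ZK21} for uniformly $p$-smooth spaces.
\end{enumerate}
To our knowledge, the endpoint $s=p$ in (2) has remained open.
The interpolation argument cannot reach it, because that argument controls the larger quantity $p\int_0^\infty t^{p-1}J_t(f)\dif t$, where $J_t(f)$ is the maximal number of nonoverlapping time intervals on which the increment of $f$ has norm greater than $t$.
For the $\ell^p$-valued martingale $f_n=\sum_{k\leq n}\eps_ke_k$, $n\leq N$, with independent signs $\eps_k$, this quantity is of order $N\ln N$, whereas $(S_pf)^p=N$.

Theorem~\ref{thm:main} is the limiting case of a two-sided estimate that holds in every Banach space.
A \emph{dyadic martingale} of length $N$ is one of the form $g_n=\sum_{k\leq n}\eps_kx_k(\eps_1,\dots,\eps_{k-1})$, $n\leq N$, where the $\eps_k$ are independent uniform signs.
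Let
\[
\tau_{p,N}(X)=\sup\{\E\abs{g_N}: g\text{ dyadic of length }N,\ S_pg\leq1\text{ everywhere}\}.
\]
This number is nondecreasing in $N$, and $1\leq\tau_{p,N}(X)\leq\min(N,T_p(X))$.

\begin{theorem}\label{thm:sharp}
Let $p\in(1,2]$ and $1\leq N<\infty$.
With the convention $1/0=\infty$, put
\begin{equation}\label{eq:K}
L=\min\Bigl(\frac1{2-p},\,1+\ln N\Bigr),
\qquad
K=\tau_{p,N}(X)+\sqrt{2\ln(16L)}.
\end{equation}
For every $X$-valued martingale $f=(f_n)_{n=0}^N$ and every measurable $w\geq0$, we have
\begin{equation}\label{eq:upper}
\E(V_pf\cdot w)\leq300K\,\E(S_pf\cdot w^*).
\end{equation}
Conversely, there is a dyadic martingale $g$ of length $N$ such that
\begin{equation}\label{eq:lower}
S_pg\leq1,\qquad\E V_pg\geq cK,
\end{equation}
where $c>0$ is an absolute constant.
\end{theorem}

In particular, the best constant in \eqref{eq:PX} is comparable to $K_p(X)$, with absolute implicit constants.
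The geometry of $X$ and the loss as $p\to2$ therefore contribute additively.
The order $\sqrt{\ln(1/(2-p))}$ of this loss appears to be new even for $X=\R$.

\subsection{The Marcinkiewicz--Zygmund strong law}
Let $p\in(1,2)$.
De Acosta \cite{dA81} showed that $X$ has Rademacher type $p$ if and only if
\begin{equation}\label{eq:MZ}
n^{-1/p}(d_1+\dots+d_n)\to0\quad\text{almost surely}
\end{equation}
for all i.i.d.\ centered sequences in $L^p(\Omega,X)$.
By a \emph{stationary martingale difference sequence} we mean a strictly stationary sequence $(d_n)_{n\in\Z}$ with $\E(d_n|d_k,\,k<n)=0$.
For such sequences in $L^p(\Omega,X)$, the law \eqref{eq:MZ} is known if $X$ has martingale type $s>p$, see Woyczy\'nski \cite{Woy82} and Cuny \cite[Proposition 2.1]{Cun15}.
At $s=p$, Giraudo \cite{Gir19} obtained Baum--Katz estimates for the larger normalizations $n^\alpha$, $\alpha>1/p$, under an $L^p\log L$ moment condition.
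Theorem~\ref{thm:main} leads to the exact martingale counterpart of de Acosta's theorem.

\begin{theorem}\label{thm:MZ}
For $p\in(1,2)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has martingale type $p$.
\item[(b)] Every stationary martingale difference sequence in $L^p(\Omega,X)$ satisfies \eqref{eq:MZ}.
\item[(c)] Every ergodic stationary martingale difference sequence in $L^p(\Omega,X)$ satisfies $\sup_nn^{-1/p}\abs{d_1+\dots+d_n}<\infty$ almost surely.
\end{enumerate}
If these conditions hold, then every sequence as in \textup{(b)} satisfies
\begin{equation}\label{eq:weak}
\P\Bigl(\sup_{n\geq1}\frac{\abs{d_1+\dots+d_n}}{n^{1/p}}>t\Bigr)
\leq\Bigl(\frac{600K_p(X)}{t}\Bigr)^p\E\abs{d_1}^p,
\qquad t>0.
\end{equation}
\end{theorem}

\subsection{Outline of the paper}
The main point is that a martingale in a space of martingale type $p$ has fluctuations of norm that are governed by the $\ell^2$ sum of its increments, although the norm itself may be as large as their $\ell^p$ sum.
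Since $p<2$, these fluctuations can be summed over all scales.

Section~\ref{sec:general} reduces the problem to an unweighted $L^p$ estimate for martingales driven by random signs.

Section~\ref{sec:Bellman} bounds the fluctuations of the norm by means of a Bellman function.

Section~\ref{sec:variation} carries out the summation over scales and proves Theorems~\ref{thm:main} and~\ref{thm:sharp}.

Section~\ref{sec:MZ} contains the proof of Theorem~\ref{thm:MZ}, and Appendix~\ref{sec:Poisson} gives an application in continuous time.

\section{General facts about variational inequalities}\label{sec:general}
Fix $X$, $p\in(1,2]$, and a finite length $N$.
We will repeatedly use that $V_p$ and $S_p$ are seminorms on $X^{N+1}$.

We call $f$ a \emph{sign martingale} with respect to a filtration $(\calH_n)$ if $d_n=\eps_nx_n$, where $x_n$ is $\calH_{n-1}$-measurable and $\eps_n$ is a uniform sign that is $\calH_n$-measurable and independent of $\calH_{n-1}$.
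For a sign martingale, the process
\begin{equation}\label{eq:clock}
A_n=\sum_{k\leq n}\abs{x_k}^p
\end{equation}
is predictable.

The first lemma combines an atomic decomposition with symmetrization by a tangent sequence.
Both are standard tools; for the latter, see \cite{Hit88} and \cite[Chapter 6]{dlPG99}.
We give the details in order to obtain an absolute constant.

\begin{lemma}\label{lem:symmetrization}
Suppose that $\norm{V_pf}_{L^p}\leq B\norm{S_pf}_{L^p}$ for all sign martingales of length $N$.
Then $\E V_pf\leq16B\,\E S_pf$ for all martingales of length $N$.
\end{lemma}

\begin{proof}
First, let $f$ be a sign martingale.
For $k\in\Z$, let $f^{(k)}$ be the sign martingale that retains the increments of $f$ for which $2^k<A_n^{1/p}\leq2^{k+1}$.
Then $f=\sum_kf^{(k)}$, $S_pf^{(k)}\leq2^{k+1}$, and $f^{(k)}$ vanishes outside the event $\{S_pf>2^k\}$.
By H\"older's inequality,
\begin{equation}\label{eq:sign-L1}
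\E V_pf
\leq\sum_k\P(S_pf>2^k)^{1-1/p}\norm{V_pf^{(k)}}_{L^p}
\leq B\sum_k2^{k+1}\P(S_pf>2^k)
\leq4B\,\E S_pf.
\end{equation}

Now let $f$ be any martingale.
It takes values in a separable closed subspace $Y\subseteq X$, so $d_n$ has a regular conditional distribution $\kappa_n(\omega,\cdot)$ given $\calF_{n-1}$.
Equip $\Omega\times Y^N$ with the measure $\P(\mathrm{d}\omega)\prod_n\kappa_n(\omega,\mathrm{d}y_n)$, and put
\[
d_n'=y_n,\qquad f'_n=\sum_{k\leq n}d'_k,\qquad\calG_n=\sigma(\calF_n,d'_1,\dots,d'_n).
\]
Conditionally on $\calG_{n-1}$, the variables $d_n$ and $d'_n$ are independent with common law $\kappa_n$.
Adjoin uniform signs $\eps_n$, independent of each other and of everything else, and put
\[
x_n=\eps_n(d_n-d'_n),\qquad
\calH_n=\sigma(\calG_n,\eps_1,\dots,\eps_n,x_{n+1}),\qquad x_{N+1}=0.
\]
Since $d_n-d_n'$ is conditionally symmetric, $\eps_n$ is independent of $\calH_{n-1}$.
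Thus $f-f'$ is a sign martingale.
The measures $\kappa_n$ have mean zero, so $f$ is the conditional expectation of $f-f'$ given $\omega$.
Jensen's inequality and \eqref{eq:sign-L1} yield
\[
\E V_pf\leq\E V_p(f-f')\leq4B(\E S_pf+\E S_pf').
\]

It remains to show that $\E S_pf'\leq3\,\E S_pf$.
For $t>0$, let $\rho$ be the first $n$ with $\sum_{k\leq n}\abs{d_k}^p>t$, and let $\rho=\infty$ if there is none.
Then
\[
t\wedge(S_pf')^p\leq t\one_{\rho\leq N}+\sum_{n=1}^N\one_{n\leq\rho}\,(t\wedge\abs{d'_n}^p).
\]
As $\{n\leq\rho\}\in\calF_{n-1}$, replacing $d'_n$ by $d_n$ does not change the expectation of the right-hand side.
After this replacement, the right-hand side is at most $3(t\wedge(S_pf)^p)$.
Hence $\E(t\wedge(S_pf')^p)\leq3\,\E(t\wedge(S_pf)^p)$.
We conclude by integrating in $t$, since $\int_0^\infty(t\wedge s)t^{1/p-2}\dif t$ is a finite positive constant times $s^{1/p}$.
\end{proof}

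\begin{lemma}\label{lem:weights}
Suppose that $\E V_pf\leq B\,\E S_pf$ for all martingales of length $N$.
Then $\E(V_pf\cdot w)\leq(B+1)\E(S_pf\cdot w^*)$ for all such martingales and all $w\geq0$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $w$ is bounded.
Write $w_n=\E(w|\calF_n)$ and $w_n^*=\max_{k\leq n}w_k$.
Let $f^{\rho}$ denote $f$ stopped at time $\rho$, and put $v_n=V_p(f^n)$.
The process $v$ is adapted, $v_0=0$, and $0\leq v_n-v_{n-1}\leq\abs{d_n}\leq S_pf$.
Using $w_n\leq w^*_{n-1}+(w_n^*-w^*_{n-1})$, we obtain
\[
\E(v_Nw)=\E\sum_{n=1}^Nw_n(v_n-v_{n-1})
\leq\E\sum_{n=1}^Nw^*_{n-1}(v_n-v_{n-1})+\E(S_pf\cdot w^*).
\]
Let $\rho(t)=N\wedge\inf\{n\geq0:w_n>t\}$.
Then
\[
\sum_{n=1}^Nw^*_{n-1}(v_n-v_{n-1})
=\int_0^\infty(v_N-v_{\rho(t)})\dif t
\leq\int_0^\infty V_p(f-f^{\rho(t)})\dif t.
\]
The martingale $f-f^{\rho(t)}$ satisfies $S_p(f-f^{\rho(t)})\leq\one_{w^*>t}S_pf$.
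By the hypothesis, the last integral has expectation at most $B\,\E(S_pf\cdot w^*)$.
\end{proof}

\section{Bellman function for the norm}\label{sec:Bellman}
Write $\tau=\tau_{p,N}(X)$.
Let $g$ be a sign martingale of length $N$ with increments $\eps_nx_n$ and $S_pg\leq1$.
The aim of this section is the tail estimate
\begin{equation}\label{eq:tail}
\P(g^*>\tau+3+t)\leq e^{-t^2/2}\,\E\sum_{n=1}^N\abs{x_n}^2\one_{\abs{x_n}>1/N},
\qquad t\geq0.
\end{equation}
The exponent $2$ in the last factor is essential for us.

For $x\in X$, $q\geq0$, and $0\leq n\leq N$, define
\begin{equation}\label{eq:Bellman}
U_n(x,q)=\sup\{\E\abs{x+h_n}:h\text{ dyadic of length }n,\ (S_ph)^p\leq q\text{ everywhere}\}.
\end{equation}
Thus $U_0(x,q)=\abs{x}$ and $U_N(0,1)=\tau$.
Extremal functions of this kind go back to Pisier \cite{Pis75} and Burkholder \cite{Bur81}.

\begin{proposition}\label{prop:Bellman}
For $x,y\in X$ and $q,s\geq0$, we have $U_n(x,q)\geq\abs{x}$ and
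\begin{equation}\label{eq:Lipschitz}
\abs{U_n(x,q)-U_n(y,s)}\leq\abs{x-y}+n\abs{q^{1/p}-s^{1/p}}.
\end{equation}
If $n\geq1$ and $\abs{y}^p\leq q$, then
\begin{equation}\label{eq:concavity}
\frac12\bigl(U_{n-1}(x+y,q-\abs{y}^p)+U_{n-1}(x-y,q-\abs{y}^p)\bigr)\leq U_n(x,q).
\end{equation}
\end{proposition}

We use these properties to dominate $\abs{g_n}-\tau$ by a real martingale whose increments are no larger than those of $g$.
For sums of independent vectors, the corresponding device is due to Yurinskii \cite{Yur74} and underlies \cite{dA81}.
Related reductions for martingales in uniformly smooth spaces appear in \cite{DLP13} and \cite{RS17}.

\begin{proof}[Proof of \eqref{eq:tail} assuming Proposition~\ref{prop:Bellman}]
With $A_n$ as in \eqref{eq:clock}, let
\[
Y_n=U_{N-n}(g_n,1-A_n),\qquad
u_n^\pm=U_{N-n}(g_{n-1}\pm x_n,1-A_n),\qquad
a_n=\frac{u_n^+-u_n^-}2.
\]
By \eqref{eq:Lipschitz}, the functions $U_n$ are continuous, the process $a_n$ is predictable, and $\abs{a_n}\leq\abs{x_n}$.
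By \eqref{eq:concavity},
\[
Y_n=\frac{u_n^++u_n^-}2+\eps_na_n\leq Y_{n-1}+\eps_na_n.
\]
Since $Y_0=\tau$ and $Y_n\geq\abs{g_n}$, and since $p\leq2$, we have
\begin{equation}\label{eq:domination}
\abs{g_n}\leq\tau+\sum_{k\leq n}\eps_ka_k,
\qquad
\sum_{k=1}^Na_k^2\leq\sum_{k=1}^N\abs{x_k}^2\leq1.
\end{equation}

Put $b_k=a_k\one_{\abs{x_k}>1/N}$ and $M_n=\sum_{k\leq n}\eps_kb_k$, so that $\abs{g_n}\leq\tau+1+M_n$.
Let $\rho$ be the first $n$ with $M_n>1$.
By Doob's inequality,
\begin{equation}\label{eq:first-step}
\P(\rho\leq N)\leq\E M_N^2\leq\E\sum_n\abs{x_n}^2\one_{\abs{x_n}>1/N}.
\end{equation}
On the event $\{\rho\leq N\}$ we have $M_\rho\leq2$.
Hence $g^*>\tau+3+t$ implies that $M_n-M_\rho>t$ for some $n>\rho$.
For each $k$, the process
\[
\exp\Bigl(t(M_n-M_k)-\frac{t^2}2\sum_{k<j\leq n}b_j^2\Bigr),\qquad k\leq n\leq N,
\]
is a positive supermartingale that starts at $1$, because $\cosh u\leq e^{u^2/2}$.
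It is at least $e^{t^2/2}$ whenever $M_n-M_k>t$.
The maximal inequality for positive supermartingales, applied conditionally on $\calH_k$, gives
\[
\P(g^*>\tau+3+t,\ \rho=k)\leq e^{-t^2/2}\,\P(\rho=k).
\]
Summing in $k$ and using \eqref{eq:first-step}, we obtain \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Bellman}]
The choice $h=0$ gives $U_n(x,q)\geq\abs{x}$.
By scaling, $U_n(x,q)$ is the supremum of $\E\abs{x+q^{1/p}h_n}$ over dyadic martingales with $S_ph\leq1$.
These martingales satisfy $\abs{h_n}\leq n$, which proves \eqref{eq:Lipschitz}.

To prove \eqref{eq:concavity}, take dyadic martingales $h^\pm$ of length $n-1$ with $(S_ph^\pm)^p\leq q-\abs{y}^p$.
Let $h$ make the first step $\eps_1y$ and then use the remaining signs to follow $h^+$ or $h^-$, according to the value of $\eps_1$.
Then $(S_ph)^p\leq q$, so
\[
\frac12\bigl(\E\abs{x+y+h^+_{n-1}}+\E\abs{x-y+h^-_{n-1}}\bigr)=\E\abs{x+h_n}\leq U_n(x,q).
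\]
Now take the supremum over $h^+$ and $h^-$.
\end{proof}

\section{Summation over scales}\label{sec:variation}
In view of Section~\ref{sec:general}, the upper bounds come down to the following estimate.

\begin{proposition}\label{prop:sign}
Let $p\in(1,2]$, and let $K$ be as in \eqref{eq:K}.
Every sign martingale $f$ of length $N$ satisfies
\[
\norm{V_pf}_{L^p}\leq17K\norm{S_pf}_{L^p}.
\]
\end{proposition}

\begin{proof}[Proof of \eqref{eq:upper} and Theorem~\ref{thm:main} assuming Proposition~\ref{prop:sign}]
Lemmas~\ref{lem:symmetrization} and~\ref{lem:weights} give \eqref{eq:upper} with the constant $16\cdot17K+1\leq300K$.
For $r\in(1,\infty)$ and $1/r+1/r'=1$, Doob's inequality reads $\norm{w^*}_{L^{r'}}\leq r\norm{w}_{L^{r'}}$.
By H\"older's inequality and duality, as in \cite{ZK21}, we deduce that
\begin{equation}\label{eq:Lr-finite}
\norm{V_pf}_{L^r}\leq300rK\norm{S_pf}_{L^r}
\end{equation}
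for martingales of length $N$.
For $r=1$, this is \eqref{eq:upper} with $w=1$.
Under the hypotheses of Theorem~\ref{thm:main}, we have $K\leq K_p(X)$ for every $N$.
Letting $N\to\infty$, we obtain \eqref{eq:main} and \eqref{eq:Lr} by monotone convergence.
\end{proof}

To prove Proposition~\ref{prop:sign}, we measure time by the process $A_n$ and split each increment in a partition into a part of the expected size and an excess.
This way of treating variation follows Taylor's work on Brownian motion \cite{Tay72} and its adaptations to real i.i.d.\ sums in \cite{Qia98,LL15}.

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Put $\lambda=\sqrt{2\ln(16L)}$ and $B=\tau+3+\lambda=K+3$.
Consider the family of intervals
\[
\calI=\bigl\{[j2^m,(j+2)2^m]:j,m\in\Z,\ j\geq0\bigr\}.
\]
For $I\in\calI$, let
\[
f^I_n=\sum_{k\leq n}\eps_kx_k\one_{[A_{k-1},A_k]\subseteq I},
\qquad
R_I=\bigl((f^I)^*-B\abs{I}^{1/p}\bigr)_+.
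\]
Since $A$ is predictable, $f^I$ is a sign martingale, and $(S_pf^I)^p\leq\abs{I}$.

\textbf{Step 1.}
We claim the pointwise bound
\begin{equation}\label{eq:pointwise}
V_pf\leq8B\,S_pf+6\Bigl(\sum_{I\in\calI}R_I^p\Bigr)^{1/p}.
\end{equation}
Fix a sample point and times $n_0<\dots<n_J$, and put $\ell_i=A_{n_i}-A_{n_{i-1}}$.
If $\ell_i=0$, then $f_{n_i}=f_{n_{i-1}}$, and we discard the index $i$.
Otherwise, choose $m$ with $2^{m-1}<\ell_i\leq2^m$.
The interval $[A_{n_{i-1}},A_{n_i}]$ lies in some $I_i\in\calI$ of length $2^{m+1}<4\ell_i$.
The martingale $f^{I_i}$ retains all increments of $f$ with indices in $(n_{i-1},n_i]$, so
\[
\abs{f_{n_i}-f_{n_{i-1}}}\leq2(f^{I_i})^*\leq2B(4\ell_i)^{1/p}+2R_{I_i}.
\]
The intervals $[A_{n_{i-1}},A_{n_i}]$ have disjoint interiors, and each occupies more than a quarter of $I_i$.
Hence every $I\in\calI$ occurs at most three times among the $I_i$.
Also, $\sum_i\ell_i\leq(S_pf)^p$.
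The triangle inequality in $\ell^p$ now gives \eqref{eq:pointwise}.

\textbf{Step 2.}
We estimate a single excess $R_I$.
Apply \eqref{eq:tail} to $g=\abs{I}^{-1/p}f^I$ with $t=\lambda+s$, and integrate in $s$ using
\[
\int_0^\infty ps^{p-1}e^{-(\lambda+s)^2/2}\dif s
\leq e^{-\lambda^2/2}\,2^{p/2}\Gamma(1+p/2)
\leq\frac1{8L}.
\]
With $\delta=2/p-1\in[0,1)$, the result is
\begin{equation}\label{eq:excess}
\E R_I^p\leq\frac1{8L}\,\E\sum_{n=1}^N\abs{x_n}^p\Bigl(\frac{\abs{x_n}^p}{\abs{I}}\Bigr)^{\delta}
\one_{[A_{n-1},A_n]\subseteq I}\,\one_{\abs{I}<N^p\abs{x_n}^p}.
\end{equation}

\textbf{Step 3.}
We sum \eqref{eq:excess} over $I$.
Fix a sample point and an index $n$ with $x_n\neq0$.
At most two intervals in $\calI$ of any given length contain $[A_{n-1},A_n]$.
The lengths that contribute are powers of two with
\[
\abs{x_n}^p\leq\abs{I}<N^p\abs{x_n}^p.
\]
There are at most $1+p\log_2N\leq4(1+\ln N)$ such lengths, and $(\abs{x_n}^p/\abs{I})^\delta\leq1$ for each of them.
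If $p<2$, the sum of $(\abs{x_n}^p/\abs{I})^\delta$ over these lengths is also at most
\[
\frac1{1-2^{-\delta}}\leq\frac2\delta\leq\frac4{2-p}.
\]
In either case this sum is at most $4L$, and therefore
\[
\E\sum_{I\in\calI}R_I^p\leq\E(S_pf)^p.
\]
Together with \eqref{eq:pointwise}, this shows that $\norm{V_pf}_{L^p}\leq(8K+30)\norm{S_pf}_{L^p}$.
Finally, $8K+30\leq17K$, because $K\geq1+\sqrt{2\ln16}>10/3$.
\end{proof}

For the lower bound, we use the theorem of Lewko and Lewko \cite{LL15} that the simple random walk $(W_k)$ satisfies
\begin{equation}\label{eq:LL}
\frac{V_2(W_0,\dots,W_n)^2}{2n\ln\ln n}\to1\quad\text{almost surely}.
\end{equation}
The order of growth had been found earlier by Qian \cite{Qia98}.

\begin{proof}[Proof of \eqref{eq:lower}]
By the definition of $\tau$, there is a dyadic martingale with $S_pg\leq1$ and $\E V_pg\geq\E\abs{g_N}\geq\tau/2$.
Since $\tau\geq1$, it remains to find, for $L$ larger than an absolute constant, an example with $\E V_pg$ at least an absolute multiple of $\sqrt{\ln L}$.

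Let $n=\lfloor e^{L-1}\rfloor\leq N$, fix a unit vector $x\in X$, and put $g_k=n^{-1/p}W_{k\wedge n}\,x$.
Then $S_pg=1$.
We have $V_p\geq V_2$ and $n^{1/p-1/2}\leq e^{L(2-p)/(2p)}\leq e^{1/2}$.
For large $L$, \eqref{eq:LL} and Fatou's lemma give
\[
\E V_pg\geq n^{-1/p}\sqrt{n\ln\ln n}\geq e^{-1/2}\sqrt{\ln\ln n}\geq(2e)^{-1/2}\sqrt{\ln L}.
\qedhere
\]
\end{proof}

\section{Stationary martingale differences}\label{sec:MZ}
We turn to Theorem~\ref{thm:MZ} and write $f_n=d_1+\dots+d_n$.
Clearly (b) implies (c).
The passage from the variational estimate to the maximal inequality is a transference argument in the manner of Calder\'on \cite{Cal68}.

\begin{proof}[Proof that \textup{(a)} implies \eqref{eq:weak} and \textup{(b)}]
Fix $m,N\geq1$ and $t>0$.
Let $E$ be the random set of those $k\in\{0,\dots,N-1\}$ for which
\begin{equation}\label{eq:bad}
\abs{f_{k+n}-f_k}^p>t^pn\quad\text{for some }n\in\{1,\dots,m\}.
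\end{equation}
If $E$ is nonempty, let $k_1=\min E$.
Given $k_i$, choose $n_i$ as in \eqref{eq:bad}, and let $k_{i+1}$ be the least element of $E$ that is at least $k_i+n_i$, if there is one.
The intervals $[k_i,k_i+n_i)$ are disjoint and cover $E$, so
\[
t^p\,\#E\leq\sum_i\abs{f_{k_i+n_i}-f_{k_i}}^p\leq V_p(f_0,\dots,f_{N+m})^p.
\]
Take expectations.
By stationarity and \eqref{eq:Lr} with $r=p$,
\[
t^pN\,\P\Bigl(\max_{1\leq n\leq m}n^{-1/p}\abs{f_n}>t\Bigr)\leq(600K_p(X))^p(N+m)\E\abs{d_1}^p.
\]
Dividing by $N$ and letting first $N$ and then $m$ tend to infinity proves \eqref{eq:weak}.

Given $\eta>0$, choose a Borel map $\phi:X\to X$ with finite range such that $\norm{d_1-\phi(d_1)}_{L^p}<\eta$, and put
\[
\tilde d_n=\phi(d_n)-\E(\phi(d_n)|d_k,\,k<n).
\]
Both $\tilde d$ and $d-\tilde d$ are stationary martingale difference sequences, and $\norm{d_1-\tilde d_1}_{L^p}\leq2\eta$.
The sequence $\tilde d$ is bounded and takes values in a finite-dimensional space.
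Since $p<2$, Azuma's inequality in each coordinate and the Borel--Cantelli lemma show that it satisfies \eqref{eq:MZ}.
Applying \eqref{eq:weak} to $d-\tilde d$, we find
\[
\P\bigl(\limsup_nn^{-1/p}\abs{f_n}>t\bigr)\leq(1200K_p(X)\eta/t)^p.
\]
As $\eta$ and $t$ are arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
Suppose that (a) fails.
By \eqref{eq:Lr-finite} with $r=p$, we must have $\tau_{p,N}(X)\to\infty$.
Choose distinct primes $N_k$, $k\geq1$, such that $\tau_k:=\tau_{p,N_k-1}(X)\geq4^k$.

Let $G$ be the final value of a dyadic martingale $g$ of length $N_k-1$ with $S_pg\leq1$ and $\E\abs{G}\geq\tau_k/2$.
By \eqref{eq:domination}, $\norm{G}_{L^2}\leq\tau_k+1\leq2\tau_k$.
The Cauchy--Schwarz inequality gives
\[
\tau_k/2\leq\tau_k/4+2\tau_k\,\P(\abs{G}>\tau_k/4)^{1/2},
\]
so $\P(\abs{G}>\tau_k/4)\geq1/64$.
Insert an initial step of size zero, and multiply all later steps by the sign drawn at that step.
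This produces a dyadic martingale $h^k$ of length $N_k$ with $S_ph^k\leq1$, whose final value $H_k$ is symmetric and has the same distribution of norm as $G$.
Since $\abs{H_k}\leq\max(\abs{z+H_k},\abs{z-H_k})$, we have
\begin{equation}\label{eq:spread}
\P(\abs{z+H_k}>4^{k-1})\geq1/128\quad\text{for every }z\in X.
\end{equation}

Let $\theta_k$ be uniform on $\Z/N_k\Z$ and let $\eps^k_n$, $n\in\Z$, be uniform signs, all of these variables being independent.
Partition $\Z$ into the blocks $(s,s+N_k]$ with $s\equiv\theta_k\pmod{N_k}$.
On such a block, define
\[
d^k_{s+j}=2^{-k}N_k^{1/p}\,(h^k_j-h^k_{j-1})(\eps^k_{s+1},\dots,\eps^k_{s+j}),\qquad1\leq j\leq N_k.
\]
Averaging over $\theta_k$ gives $\norm{d^k_n}_{L^p}\leq2^{-k}$, so the series $d_n=\sum_kd_n^k$ converges in $L^p$ and almost surely.
Its sum is a martingale difference sequence for the filtration generated by all $\theta_k$ and the signs up to time $n$.
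It is stationary and ergodic.
Indeed, it is a factor of the product of a Bernoulli shift, which is mixing, and a rotation of $\prod_k\Z/N_k\Z$, which is ergodic because the $N_k$ are distinct primes.

Fix $k$, and let $s\in\{0,\dots,N_k-1\}$ represent $\theta_k$.
Condition on all $\theta_l$ and on all signs $\eps^l_n$ with $l\neq k$.
By \eqref{eq:spread}, with probability at least $1/128$,
\[
2^{k-2}N_k^{1/p}<\abs{f_{s+N_k}-f_s}\leq4N_k^{1/p}\sup_{n\geq1}n^{-1/p}\abs{f_n}.
\]
Since $k$ is arbitrary, the supremum is infinite with probability at least $1/128$, and (c) fails.
\end{proof}

\begin{remark}
The seminorm $V_p$ is invariant under time reversal.
Hence the proof of \eqref{eq:weak} and \eqref{eq:MZ} also applies to stationary reverse martingale differences, with conditioning on the future in the definition of $\tilde d$.
\end{remark}

\appendix
\section{Poisson stochastic integrals}\label{sec:Poisson}
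Let $(Z,\nu)$ be a $\sigma$-finite measure space.
Let $\mu$ be a Poisson random measure on $(0,\infty)\times Z$ with intensity $\mathrm{d}t\otimes\nu$, relative to a filtration $(\calF_t)$, and let $\tilde\mu=\mu-\mathrm{d}t\otimes\nu$.
An \emph{elementary} integrand is a finite sum of functions $x\one_F\one_{(s,t]}\one_D$ with $x\in X$, $F\in\calF_s$, and $\nu(D)<\infty$.
These integrands are dense among the predictable elements of $L^p(\Omega\times(0,\infty)\times Z,X)$.
In a space of martingale type $p$, the integral against $\tilde\mu$ is defined by continuous extension from them.
We show that the integrability needed to define the integral already gives paths of finite $p$-variation, where $V_p$ is now taken over real times.

\begin{corollary}
Let $p\in(1,2)$, let $X$ have martingale type $p$, and let $\phi\in L^p(\Omega\times(0,\infty)\times Z,X)$ be predictable.
Then $M_t=\int_{(0,t]\times Z}\phi\dif\tilde\mu$ has a c\`adl\`ag version, and
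\begin{equation}\label{eq:Poisson}
\E(V_pM)^p\leq(600K_p(X))^p\,\E\int_0^\infty\!\!\int_Z\abs{\phi}^p\dif\nu\dif t.
\end{equation}
\end{corollary}

\begin{proof}
Suppose first that $\phi$ is elementary.
The paths of $M$ are then piecewise linear and eventually constant, with finitely many jumps, and their total variation belongs to $L^p$.
Apply \eqref{eq:Lr} with $r=p$ to the restriction of $M$ to $2^{-k}\N$.
As $k\to\infty$, the $p$-variation of this restriction increases to $V_pM$ by right continuity.
Since $p>1$, the sum of the $p$-th powers of the norms of its increments tends almost surely to $\int\abs{\phi}^p\dif\mu$.
This sum is dominated by the $p$-th power of the total variation.
As $\E\int\abs{\phi}^p\dif\mu=\E\iint\abs{\phi}^p\dif\nu\dif t$, we obtain \eqref{eq:Poisson}.

In general, choose elementary $\phi_j\to\phi$ with $\sum_j\norm{\phi_{j+1}-\phi_j}_{L^p}<\infty$.
By the elementary case, the corresponding integrals satisfy $\sum_jV_p(M^{j+1}-M^j)<\infty$ almost surely.
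They therefore converge uniformly to a c\`adl\`ag version of $M$, and Fatou's lemma gives \eqref{eq:Poisson}.
\end{proof}

\end{document}
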